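\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Hierarchy of Matrix von Neumann Inequalities\\ on Bordered Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study representations of algebras of holomorphic functions on a compact bordered Riemann surface, possibly subject to finitely many interior constraints. Examples are the algebras of multiply connected plane domains and of the Neil parabola. A representation is $k$-contractive if it satisfies von Neumann's inequality for $k\times k$ matrix functions. Except for the disc and annulus algebras, we prove that the largest $n$-th matrix norm of a $k$-contractive representation exceeds $1$ by a quantity comparable to $1-k/n$, uniformly for $1\le k<n\le\infty$.

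The case $n=k+1$ answers a question of Dritschel and Undrakh. The case $n=\infty$ shows that the largest completely bounded norm of a $k$-contractive representation does not even tend to $1$ as $k\to\infty$. As an application, complete spectral sets need not lift from the Calkin algebra, even for algebraic operators. The proof combines a period correction on a fixed auxiliary divisor with quantum expanders.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spectral sets in the plane}

In a paper of 1951, von Neumann \cite{vN} proved that $\|u(T)\|\le\sup_{\D}|u|$ for every Hilbert space contraction $T$ and every polynomial $u$. He called a compact set $K\supset\sigma(T)$ a \emph{spectral set} for $T$ if
\begin{equation}\label{eq:vN}
 \|u(T)\|\le\sup_{z\in K}\|u(z)\|
\end{equation}
for all rational $u$ with poles off $K$. Two years later Sz.-Nagy explained the inequality on the disc by constructing a unitary dilation. The analogue for general $K$ is a \emph{normal boundary dilation}: a normal operator $N$ on a larger space, with spectrum in $\partial K$, such that each $u(T)$ is the compression of $u(N)$.

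\subsection{Matrix functions and the theorem of Arveson}

Call $K$ a \emph{spectral set of level $k$} if \eqref{eq:vN} holds for all $k\times k$ matrices $u$ of rational functions, and a \emph{complete spectral set} if it is one of every level. Arveson \cite{Arv} proved that $T$ has a normal boundary dilation exactly when $K$ is a complete spectral set for $T$.

For a uniform algebra $A$, a \emph{representation} is a bounded unital homomorphism $\pi$ into the operators on a Hilbert space. We write $\pi_n$ for its entrywise extension to $M_n(A)$, and put $\|\pi\|_n=\|\pi_n\|$ and $\|\pi\|_\infty=\sup_n\|\pi\|_n$. Then $\pi$ is \emph{$k$-contractive} if $\|\pi\|_k\le1$, and \emph{completely contractive} if $\|\pi\|_\infty\le1$. See \cite{Paulsen} for this background.

Arveson's criterion consists of infinitely many conditions, but sometimes a finite level implies the rest. Level $1$ suffices for the disc, and for an annulus by a theorem of Agler \cite{Agler}. Level $2$ suffices for every logmodular algebra, as Paulsen and Raghupathi showed \cite{PR}.

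\subsection{Holes and singular points}

Level $1$ is not enough in general. Agler, Harland and Raphael \cite{AHR} found a counterexample on a domain with two holes. Dritschel and McCullough \cite{DM} treated all such domains with analytic boundary, and Pickering \cite{Pick} treated symmetric domains with more holes. Singular points have the same effect. This was shown by Dritschel, Jury and McCullough \cite{DJM} for the algebra $\C+z^2A(\D)$ of the Neil parabola, and by Dritschel and Undrakh \cite{DU} for $\C+BA(\D)$, where $B$ is a finite Blaschke product of degree at least two. In the other direction, Douglas and Paulsen \cite{DP} proved that contractive representations of hypo-Dirichlet algebras are completely bounded.

\subsection{Higher levels}

The counterexamples in \cite{DM,Pick,DJM,DU} already fail at level $2$. They leave open whether level $2$, or some other finite level, forces a dilation. Dritschel and Undrakh \cite[\S9]{DU} ask whether there are $2$-contractive representations which are not $3$-contractive, and likewise at the higher levels. In terms of
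\begin{equation}\label{eq:Ckn}
 C_{k,n}(A):=\sup\bigl\{\|\pi\|_n:\ \pi\text{ is a $k$-contractive representation of }A\bigr\},
\end{equation}
the question is whether $C_{k,k+1}(A)>1$ for all $k$. We know of no earlier $2$-contractive representation of any of the algebras just listed that fails to be completely contractive.

If no level suffices, one may still hope that $C_{k,\infty}(A)\to1$. For unital $k$-positive \emph{linear} maps on a finite-dimensional operator system, the corresponding convergence is equivalent to the lifting property \cite{ADMPR}. We settle both questions by finding the order of magnitude of $C_{k,n}(A)-1$.

\section{Statement of results}

\subsection{Constrained algebras on a bordered surface}

Throughout, $Y$ is a compact connected bordered Riemann surface of genus $g$, with interior $Y^\circ$ and boundary $\Gamma$ consisting of $p\ge1$ curves. Its Schottky double $\widehat Y$ has genus $\hat g=2g+p-1$. Let $A(Y)$ be the algebra of functions continuous on $Y$ and holomorphic in $Y^\circ$. For an effective divisor $\Delta$ in $Y^\circ$, let $I_\Delta$ be the ideal of functions in $A(Y)$ vanishing on $\Delta$. All divisors are finite, and $\Delta=0$ is allowed.

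\begin{definition}
A \emph{constrained algebra} is a unital subalgebra $A\subset A(Y)$ containing some $I_\Delta$. If $q$ is its codimension in $A(Y)$, its \emph{defect} is
\[
 d:=\hat g+2q .
\]
\end{definition}

A plane domain with $h$ holes has $d=h$, a torus with one disc removed has $d=2$, and $\C+BA(\D)$ has $d=2\deg B-2$. If $d\le1$, then $A$ is the algebra of the disc or of an annulus, and $C_{k,n}(A)=1$ by the theorems of Sz.-Nagy and Agler.

\subsection{The size of the gap between two levels}

Our main result covers all the remaining cases.

\begin{theorem}\label{thm:main}
Let $A$ be a constrained algebra of defect $d\ge2$. There are constants $c,C>0$, depending only on $A$, such that
\begin{equation}\label{eq:main}
 1+c\Bigl(1-\frac kn\Bigr)\le C_{k,n}(A)\le1+C\Bigl(1-\frac kn\Bigr),
 \qquad 1\le k<n\le\infty .
\end{equation}
There is also a divisor $\Delta'\ge\Delta$ in $Y^\circ$, independent of $k$ and $n$, such that for finite $n$ the lower bound is achieved by a representation which vanishes on $I_{\Delta'}$ and acts on a space of dimension at most $Cn$.
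\end{theorem}

\noindent The proof is in Section~\ref{sec:proof}. Taking $n=k+1$ gives, for every $k$, a finite-dimensional representation which is $k$-contractive and not $(k+1)$-contractive. Taking $n=2k$ gives one with $\|\pi\|_{2k}\ge1+c/2$.

One step of the method has a parallel in Lahiry's work on the Chebyshev problem on Riemann surfaces \cite{Lahiry}. There one first writes down an object with the right modulus but the wrong periods or poles. It is then repaired by a correction of fixed degree, with bounds that are uniform in the error \cite[Lemma~3.2, Proposition~8.1]{Lahiry}. We apply a similar correction to a function of positive real part with $d+1$ boundary poles. Two poles are moved independently, and the other $d-1$ serve as the fixed auxiliary divisor which absorbs the resulting periods. The correction is linear, so the two displacements can be replaced by noncommuting Hermitian matrices, with bounds independent of their size. We choose these matrices to form a quantum expander.

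The representation is built from the dual space of Widom's extremal problem: differentials with a pole at a marked point, divided by the Green differential (compare the proof of \cite[Theorem~2.7]{Lahiry}). For this reason the critical points of the Green function appear in $\Delta'$.

\subsection{Plane domains and distinguished varieties}

Because $c$ and $\Delta'$ do not depend on $k$, the examples stay away from all operators that have a dilation.

\begin{corollary}\label{cor:plane}
Let $K$ be the closure of a bounded plane domain whose boundary consists of $p\ge3$ disjoint Jordan curves. There are $\delta>0$, a nonzero polynomial $b$, and matrices $T_1,T_2,\dots$ with $b(T_k)=0$, such that:
\begin{enumerate}
\item[(i)] $K$ is a spectral set of level $k$ for $T_k$;
\item[(ii)] $\|T_k-S\|\ge\delta$ whenever $S$ has a normal boundary dilation for $K$;
\item[(iii)] $K$ is a complete spectral set for the image of $T=\bigoplus_kT_k$ in the Calkin algebra, but for no compact perturbation of $T$.
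\end{enumerate}
\end{corollary}

A \emph{distinguished variety} $\mathcal V$ is the part in $\D^2$ of an algebraic curve which leaves the bidisc only through the torus \cite{AM}. Let $A(\mathcal V)$ be the algebra of functions continuous on $\overline{\mathcal V}$ and holomorphic on $\mathcal V$.

\begin{corollary}\label{cor:variety}
Let $\mathcal V$ be a distinguished variety which is irreducible as an analytic set. Unless $\mathcal V$ is smooth and conformally a disc or an annulus, the lower bound in \eqref{eq:main} holds for $A(\mathcal V)$.
\end{corollary}

\noindent Both corollaries are proved in \S\ref{ss:cor}.

\begin{remark}
Several ingredients are known. The scalar inner function of Section~\ref{sec:periods} goes back to Ahlfors \cite{Ahlfors}. Testing against a matrix inner function of small degree, and obtaining the representation from a Hermitian form, is the strategy of \cite{AHR,DM,DJM}. The use of spectral gaps to separate matrix levels of operator spaces comes from \cite{JP,Pisier}. The upper bound in \eqref{eq:main} rests on the argument of \cite{DP}. The case $k=1$ is the classical rational dilation problem; our contribution is the lower bound at all levels, with a constant independent of $k$ and $n$. We do not treat infinitely connected domains or reducible varieties.
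\end{remark}

\section{Periods, Poisson kernels, and correction terms}\label{sec:periods}

From now on $A$ is a constrained algebra with $d\ge2$, and $a\in Y^\circ$ is fixed. A function $F\in M_n(A)$ is \emph{inner} if it is unitary on $\Gamma$.

Let $G$ be the Green function of $Y$, let $m_w$ be harmonic measure at $w$, and put $m=m_a$. On $\Gamma$, the measure $m_w$ is a constant multiple of the Green differential $\partial G(\cdot,w)$. This differential has a simple pole at $w$, no zeros on $\Gamma$, and a zero divisor $B_w$ of degree $\hat g$ in $Y^\circ$ \cite[Remark~2.6]{Lahiry}. The Poisson kernel
\[
 P(z,x):=\frac{dm_z}{dm}(x),\qquad z\in Y^\circ,\ x\in\Gamma,
\]
is positive, and $P(a,x)=1$. By odd reflection it extends real-analytically to all $z\in\widehat Y\setminus\{x\}$. Near $x$ it is the real part of a meromorphic function with a simple pole at $x$.

We use the F.~and M.~Riesz theorem in the following form \cite{Read,Royden}: a measure on $\Gamma$ which annihilates $A(Y)$ is the boundary value of a holomorphic differential of class $H^1$. In particular, it is zero if it vanishes on an arc.

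Let $\cO_A$ be the algebra of holomorphic functions on $Y^\circ$ whose jet along $\Delta$ is the jet of an element of $A$. It is cut out by $q$ linear conditions on the jet, and $A=\cO_A\cap A(Y)$. If $u\in\cO_A$ has no zeros, then $1/u\in\cO_A$, because an inverse in a finite-dimensional algebra is a polynomial in the element.

For a real harmonic function $u$ on $Y^\circ$ we define $V(u)\in\R^d$ as follows. The first $\hat g$ coordinates are the periods of $*du$ over a homology basis; they determine the character of $\exp(u+i\tilde u)$. Next, integrate $2\partial u$ from $a$ along fixed paths to obtain a jet along $\Delta$. The last $2q$ coordinates are the real and imaginary parts of the $q$ conditions applied to this jet. The map $V$ is linear and continuous under locally uniform convergence, and
\begin{equation}\label{eq:V}
 V(u)=0\quad\Longleftrightarrow\quad u\in\re\cO_A .
\end{equation}
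Put $v(x):=V(P(\cdot,x))$. Then $v:\Gamma\to\R^d$ is real analytic, and $V(u)=\int uv\,dm$ when $u$ is continuous on $Y$.

\begin{lemma}\label{lem:simplex}
There are distinct points $x_0,\dots,x_d\in\Gamma$ and numbers $r_j>0$ such that any $d$ of the vectors $v(x_j)$ are linearly independent, and
\[
 \sum_jr_j=1,\qquad\sum_jr_jv(x_j)=0 .
\]
\end{lemma}

\begin{proof}
The map $V$ takes every value on harmonic functions continuous on $Y$. Indeed, the Behnke--Stein theorem \cite[Theorem~28.6]{Forster} gives holomorphic differentials near $Y$ with arbitrary imaginary periods. The last $2q$ coordinates can then be adjusted by an element of $\re A(Y)$.

Let $\ell\ne0$ be a linear form on $\R^d$. The real measure $\ell(v)m$ is therefore nonzero, and it annihilates $A$ by \eqref{eq:V}. After multiplication by a function in $I_\Delta$ without zeros on $\Gamma$, it annihilates $A(Y)$. Hence $\ell(v)$ vanishes on no arc. Since $\int\ell(v)\,dm=0$, it also takes both signs.

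It follows that $0$ is interior to the convex hull of $v(\Gamma)$, and so to the convex hull of finitely many vectors $v(y_j)$. The preimage under $v$ of a proper subspace is nowhere dense. Moving the $y_j$ slightly, one at a time, we can thus make any $d$ of these vectors independent. By Carath\'eodory's theorem, $0$ is a convex combination of $d+1$ of them, and by independence no coefficient vanishes.
\end{proof}

By \eqref{eq:V} there is $f\in\cO_A$ with
\begin{equation}\label{eq:f}
 \re f=\sum_jr_jP(\cdot,x_j),\qquad f(a)=1 .
 \qquad\text{Put}\quad\psi:=\frac{f-1}{f+1}.
\end{equation}
The function $f$ is meromorphic on $\widehat Y$ and imaginary on $\Gamma$, with simple poles exactly at the $x_j$. Thus $\psi\in A$ is inner and $\psi(a)=0$.

Choose local coordinates $\zeta_j$ on $\widehat Y$, centred at $x_j$ and real on $\Gamma$. Choose disjoint closed coordinate discs $U_j$ about the $x_j$, avoiding $a$, on which $\zeta_j(f+1)$ is holomorphic and has no zeros. We shall move $x_1$ and $x_2$. The points indexed by $J:=\{0,\dots,d\}\setminus\{1,2\}$ form the auxiliary divisor.

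\begin{lemma}\label{lem:correction}
For $i=1,2$ and real $s$ near $0$, there are functions $\varphi_i(\cdot,s)\in\cO_A$ which are meromorphic on $\widehat Y$, imaginary on $\Gamma$ and real at $a$, with $\varphi_i(\cdot,0)=0$, and such that:
\begin{enumerate}
\item[(a)] $\varphi_i(z,s)$ is smooth in $(z,s)$ when $z\in Y^\circ$, and also when $z$ lies outside the interiors of the discs $U_j$;
\item[(b)] $(\zeta_i-s)\bigl(f+\varphi_i(\cdot,s)\bigr)$ is holomorphic on $U_i$;
\item[(c)] $\varphi_i(\cdot,s)$ is holomorphic on $U_{3-i}$, and $\zeta_j\varphi_i(\cdot,s)$ is holomorphic on $U_j$ for $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_i(s)\in\Gamma$ be the point where $\zeta_i=s$. For small $s$, the vector $v(x_i(s))$ and the vectors $v(x_j)$, $j\in J$, form a basis of $\R^d$. Expand
\[
 r_iv(x_i)=r_i(s)\,v(x_i(s))+\sum_{j\in J}\beta_{ij}(s)\,v(x_j).
\]
The coefficients are real analytic, with $r_i(0)=r_i$ and $\beta_{ij}(0)=0$. By \eqref{eq:V} there is a unique $\varphi_i(\cdot,s)\in\cO_A$, real at $a$, with
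\[
 \re\varphi_i(\cdot,s)=r_i(s)P(\cdot,x_i(s))-r_iP(\cdot,x_i)+\sum_{j\in J}\beta_{ij}(s)P(\cdot,x_j).
\]
It extends to $\widehat Y$ by reflection. Integrating $2\partial\re\varphi_i$ from $a$ gives (a). Properties (b) and (c) are read from the formula, since the term $-r_iP(\cdot,x_i)$ cancels the corresponding term of $\re f$.
\end{proof}

\section{Matrix inner functions}

We write $\|W\|_2$ for the unnormalised Hilbert--Schmidt norm. For $W\in M_n$ we put $W^\circ=W-n^{-1}(\tr W)I$, so that $\|W^\circ\|_2$ is the distance from $W$ to the scalar matrices.

\subsection{Expanding pairs}

Hastings \cite{Hastings} proved the following. For independent Haar unitaries $u_1,u_2\in M_N$, the Hilbert--Schmidt operator norm of the map $W\mapsto\frac14\sum_i(u_iWu_i^*+u_i^*Wu_i)$ on traceless matrices tends to $\sqrt3/2$ in probability. For the finitely many small $N$ we may take any irreducible pair. Hence there is $\gamma_*>0$ such that every $M_N$ contains unitaries $u_1,u_2$ with
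\begin{equation}\label{eq:hastings}
 \|[u_1,W]\|_2^2+\|[u_2,W]\|_2^2\ge\gamma_*\|W^\circ\|_2^2,\qquad W\in M_N .
\end{equation}

\begin{lemma}\label{lem:expander}
There is $\gamma_0>0$ such that every $M_n$ contains Hermitian contractions $S_1,S_2$ with
\[
 \|[S_1,W]\|_2^2+\|[S_2,W]\|_2^2\ge\gamma_0\|W^\circ\|_2^2,\qquad W\in M_n .
\]
\end{lemma}

\begin{proof}
For $n\le3$ take any irreducible pair. Otherwise write $n=4N+r$ with $0\le r\le3$, and split $\C^n$ into four blocks of size $N$ followed by $r$ blocks of size $1$. Let $S_1$ equal $j$ on the $j$-th block. Let $S_2$ be Hermitian with zero diagonal blocks. Above the diagonal, its nonzero blocks are $I$ in positions $(1,2),(1,3),(1,4)$, the unitaries $u_1,u_2$ in positions $(2,3),(2,4)$, and a unit column $e$ in each position $(1,j)$ with $j>4$. Both matrices have norm at most $7$.

Let $\delta^2$ denote the sum of the two squared commutator norms. The part of $W$ off the block diagonal has Hilbert--Schmidt norm at most $\delta$. So the diagonal blocks $W_j$ satisfy $\|[S_2,\bigoplus W_j]\|_2=O(\delta)$, with an absolute constant. Reading off the blocks, we find that
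\[
 W_j-W_1\ \ (j\le4),\qquad u_1W_3-W_2u_1,\qquad u_2W_4-W_2u_2,\qquad eW_j-W_1e\ \ (j>4)
\]
are all $O(\delta)$ in this norm. By \eqref{eq:hastings}, $W_1=\beta I+O(\delta)$ for a scalar $\beta$, and then $W=\beta I+O(\delta)$. Finally divide $S_1$ and $S_2$ by $7$.
\end{proof}

\subsection{Replacing the displacements by matrices}

\begin{proposition}\label{prop:inner}
There are $z_1,z_2\in Y^\circ$ and $t_0,\gamma_1>0$ with the following property. For every $n$ and every $0<t\le t_0$ there is an inner function $F=F_{n,t}\in M_n(A)$ with $F(a)=0$, such that
\begin{equation}\label{eq:close}
 \lim_{t\to0}\ \sup_n\ \sup_Y\|F_{n,t}-\psi I\|=0
\end{equation}
and
\begin{equation}\label{eq:gapF}
 \sum_{l=1}^2\bigl\|[F(z_l)F(z_l)^*,W]\bigr\|_2^2\ge\gamma_1t^2\|W^\circ\|_2^2,\qquad W\in M_n .
\end{equation}
\end{proposition}

\begin{proof}
Take $S_1,S_2$ from Lemma~\ref{lem:expander}. Using the functional calculus in the variable $s$, define
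\[
 \Phi(z):=f(z)I+\varphi_1(z,tS_1)+\varphi_2(z,tS_2),\qquad M:=\Phi(a).
\]
The entries of $\Phi$ lie in $\cO_A$, and $\Phi$ is skew-Hermitian on $\Gamma$ away from its poles. The matrix $M=I+O(t)$ is Hermitian. Here and below, estimates are in operator norm and are uniform in $n$, because $\|u(tS_i)\|\le\sup_{|s|\le t}|u(s)|$ for every scalar function $u$. Set
\begin{equation}\label{eq:F}
 F:=I-2M^{1/2}(\Phi+M)^{-1}M^{1/2}=I-2\bigl(M^{-1/2}\Phi M^{-1/2}+I\bigr)^{-1}.
\end{equation}

We first control the inverse. On the part of $Y$ outside the open discs we have $|f+1|\ge1$, and $\Phi+M\to(f+1)I$ uniformly as $t\to0$. On $U_j$, put $L_j=\zeta_jI-tS_j$ if $j\in\{1,2\}$, and $L_j=\zeta_jI$ if $j\in J$. By Lemma~\ref{lem:correction}(b),(c) and the spectral theorem, $L_j(\Phi+M)$ is holomorphic on $U_j$. It converges to $\zeta_j(f+1)I$ uniformly on $\partial U_j$, and hence on $U_j$ by the maximum principle. The limit is invertible there. For small $t$, therefore,
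\[
 (\Phi+M)^{-1}=\bigl(L_j(\Phi+M)\bigr)^{-1}L_j
\]
is holomorphic on $U_j$, and it converges uniformly to $(f+1)^{-1}I$. This proves that $F\in M_n(A(Y))$ and gives \eqref{eq:close}. By Cramer's rule the entries of $F$ lie in $\cO_A$, and so in $A$. The second formula in \eqref{eq:F} shows that $F$ is unitary on $\Gamma$ and that $F(a)=0$.

Next put $\dot\varphi_i=\partial_s\varphi_i(\cdot,0)$. At a fixed $z\in Y^\circ$, expansion of \eqref{eq:F} gives
\[
 F(z)=\psi(z)I+t\sum_{i}\psi_i(z)S_i+O(t^2),\qquad
 \psi_i:=\frac{2\bigl(\dot\varphi_i-\dot\varphi_i(a)f\bigr)}{(f+1)^2},
\]
and thus
\begin{equation}\label{eq:FF}
 F(z)F(z)^*=|\psi(z)|^2I+2t\sum_i\re\bigl(\psi_i\bar\psi\bigr)(z)\,S_i+O(t^2).
\end{equation}

We claim that the two functions $\re(\psi_i\bar\psi)$ are linearly independent on $Y^\circ$. By Cauchy's formula, the holomorphic functions in Lemma~\ref{lem:correction}(b),(c) may be differentiated in $s$. From (b), $\zeta_i\dot\varphi_i-f$ is holomorphic at $x_i$, so $\dot\varphi_i$ has a pole of order exactly two there. From (c), it has at most simple poles at the other $x_j$. Consequently
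\[
 \frac{\psi_i}{\psi}=\frac{2\bigl(\dot\varphi_i-\dot\varphi_i(a)f\bigr)}{f^2-1}
\]
is finite and nonzero at $x_i$, and vanishes at the other $x_j$. Suppose that $\sum_i\alpha_i\re(\psi_i\bar\psi)=0$ with real $\alpha_i$. Then the meromorphic function $\sum_i\alpha_i\psi_i/\psi$ has zero real part, so it is constant. Its value at $x_0$ is $0$. Its values at $x_1$ and $x_2$ now give $\alpha_1=\alpha_2=0$, which proves the claim.

Choose $z_1,z_2$ so that the $2\times2$ matrix $\bigl(\re(\psi_i\bar\psi)(z_l)\bigr)$ is invertible. The commutator of $W$ with the error term in \eqref{eq:FF} has Hilbert--Schmidt norm $O(t^2)\|W^\circ\|_2$. By Lemma~\ref{lem:expander}, the square root of the left side of \eqref{eq:gapF} is therefore at least $(c't-C't^2)\|W^\circ\|_2$, with $c',C'>0$ independent of $n$. This gives \eqref{eq:gapF} for small $t$.
\end{proof}

\section{Duality and a Cauchy kernel}

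\subsection{The dual space}

Let $H^2(Y)$ be the Hardy space of $Y$. Put $\cH^2:=H^2(Y)\cap\cO_A$, and let $\cH^2_w$ be its subspace of functions vanishing at $w$. The norms $\|\cdot\|_w$ of the spaces $L^2(m_w)$ are mutually equivalent. Define
\[
 \cM_w:=L^2(m_w)\ominus\overline{\cH^2_w}
 =\Bigl\{\eta\in L^2(m_w):\ \int u\eta\,dm_w=0\ \text{ for all }u\in\cH^2_w\Bigr\},
\]
where the bar means complex conjugation. This space contains $\cH^2$ and is invariant under multiplication by $A$. We write $\Pi_w$ for the orthogonal projection onto it, applied coordinatewise to vectors.

\begin{lemma}\label{lem:poles}
Let $\Delta''$ be an effective divisor in $Y^\circ$. If $\eta\in\cM_w$ and $u\in I_{\Delta+B_w+\Delta''}$, then $u\eta$ belongs to $H^2(Y)$ and vanishes on $\Delta''$.
\end{lemma}

\begin{proof}
Choose $u_0$ holomorphic near $Y$ whose zero divisor on $Y$ is exactly $\Delta+w$. Then $u_0A(Y)\subset\cH^2_w$, so $u_0\eta\,m_w$ annihilates $A(Y)$. It is thus the boundary value of an $H^1$ differential. Dividing by $u_0\,\partial G(\cdot,w)$, we see that $\eta$ extends meromorphically to $Y^\circ$ with poles bounded by $\Delta+B_w$. Hence $u\eta$ is an $H^1$ function which vanishes on $\Delta''$ and has boundary values in $L^2$.
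\end{proof}

\begin{lemma}\label{lem:rigid}
For each $w\in Y^\circ$ there is $\kappa_w>0$ such that
\[
 \|\Pi_w(\bar\psi h)\|_w\ge\kappa_w\|h\|_w,\qquad h\in\cH^2_a .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:pencil}
 \{h\in\cH^2:\ \psi\bar h\in\cH^2\}=\operatorname{span}\{1,\psi\}.
\end{equation}
The left side is invariant under the conjugation $h\mapsto\psi\bar h$, so it is enough to consider $h$ with $h=\psi\bar h$. Locally $h/\sqrt\psi$ is then real on $\Gamma$, and so $h$ continues holomorphically across $\Gamma$. The function $u=h/(1-\psi)=h(f+1)/2$ belongs to $\cO_A$, is imaginary on $\Gamma$, and has at most simple poles at the $x_j$. Hence $\re u=\sum_jc_jP(\cdot,x_j)$ with real $c_j$, and $\sum_jc_jv(x_j)=0$ by \eqref{eq:V}. Lemma~\ref{lem:simplex} forces $c_j=\alpha r_j$. Thus $u=\alpha f+i\beta$ and $h=\alpha(1+\psi)+i\beta(1-\psi)$, which proves \eqref{eq:pencil}.

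Suppose that $h\in\cH^2_a$ and $\Pi_w(\bar\psi h)=0$. Then $\psi\bar h\in\cH^2_w$. By \eqref{eq:pencil} and $h(a)=0$ we have $h=\lambda\psi$. The constant $\psi\bar h=\bar\lambda$ vanishes at $w$, so $h=0$. The operator in the lemma is therefore injective.

The closed subspace $\psi\cH^2_a$ has finite codimension in $\cH^2_a$. For $h$ in this subspace, $\bar\psi h$ is orthogonal to $\overline{\cH^2}$ in $L^2(m)$, so its distance from $\overline{\cH^2_w}$ in that space is $\|h\|_a$. By the equivalence of norms, the operator is bounded below on this subspace. It thus has closed range, and being injective it is bounded below.
\end{proof}

\subsection{A Cauchy kernel attached to an inner function}

\begin{lemma}\label{lem:cauchy}
Let $F\in M_n(A)$ be inner with $F(a)=0$. Let $z,w\in Y^\circ$, and suppose that, for some $\kappa>0$,
\begin{equation}\label{eq:R}
 \|\Pi_w(F^*h)\|_w\ge\kappa\|h\|_w,\qquad h\in(\cH^2_a)^n .
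\end{equation}
Let $c_{z,w}$ be the norm of evaluation at $z$ on $\cH^2\subset L^2(m_w)$. Then there are $\eta_1,\dots,\eta_n\in\cM_w^n$, each of norm at most $c_{z,w}/\kappa$, such that
\begin{equation}\label{eq:cauchy}
 \Bigl(h(z)-\bigl(I-F(z)F(w)^*\bigr)h(a)\Bigr)_i=\langle h,F\eta_i\rangle_w,\qquad h\in(\cH^2)^n .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde h=h-(I-FF(w)^*)h(a)\in(\cH^2_a)^n$. On $\Gamma$ we have $F^*(I-FF(w)^*)=F^*-F(w)^*$, whose entries lie in $\overline{\cH^2_w}$. Hence $\Pi_wF^*\tilde h=\Pi_wF^*h$, and \eqref{eq:R} gives
\[
 |\tilde h(z)|\le c_{z,w}\,\kappa^{-1}\|\Pi_wF^*h\|_w .
\]
Each coordinate of $\tilde h(z)$ is thus a bounded linear functional of $\Pi_wF^*h\in\cM_w^n$. Let $\eta_i$ be a representing vector of least norm for the $i$-th one.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{From inner functions to representations}

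\begin{proposition}\label{prop:rep}
Let $Z\subset Y^\circ\setminus\{a\}$ be finite and nonempty, and let $F\in M_n(A)$ be inner with $F(a)=0$. Suppose that \eqref{eq:R} holds for all $w\in Z\cup\{a\}$, and that, for some $\gamma>0$,
\begin{equation}\label{eq:G}
 \sum_{z\in Z}\bigl\|[F(z)F(z)^*,W]\bigr\|_2^2\ge\gamma\|W^\circ\|_2^2,\qquad W\in M_n .
\end{equation}
Then for every $1\le k<n$ there is a $k$-contractive representation $\pi$ of $A$ with
\[
 \|\pi\|_n^2\ge1+c_0\,\kappa^2\gamma\,(1-k/n),
\]
where $c_0>0$ depends only on $A$, $a$ and $Z$. It vanishes on $I_{\Delta'}$ and has dimension at most $n\dim(A/I_{\Delta'})$, where
\begin{equation}\label{eq:Delta}
 \Delta':=2\Delta+\sum_{w\in Z\cup\{a\}}(w+B_w).
\end{equation}
\end{proposition}

\begin{proof}
Let $(z,w)$ range over the pairs with $z\in Z$ and $w\in\{a,z\}$, and let $\eta_i^{z,w}$ be the vectors from Lemma~\ref{lem:cauchy}. For a matrix $H$ over $A$ with $n$ rows, put
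\[
 Q(H):=\sum_{(z,w)}\sum_{i=1}^n\bigl\|\Pi_w(H^*F\eta_i^{z,w})\bigr\|_w^2 .
\]
On columns $h\in A^n$ this is a positive semidefinite Hermitian form, and $Q(H)$ is the sum of its values on the columns of $H$.

Let $H$ be of size $n\times k$, and let $\Psi\in M_k(A)$ satisfy $\|\Psi\|\le1$ and $\Psi(a)=0$. The main step is the inequality
\begin{equation}\label{eq:key}
 Q(H)-Q(H\Psi)\ge\varepsilon\|H(a)\|_2^2,\qquad\varepsilon:=\frac\gamma4\Bigl(1-\frac kn\Bigr).
\end{equation}

Fix $(z,w)$ and $i$, and put $y=\Pi_w(H^*F\eta_i^{z,w})$. Multiplication by $\Psi$ is a contraction $M_\Psi$ on $\cM_w^k$. Since the orthogonal complement of $\cM_w^k$ is invariant under $\Psi^*$, we have $\Pi_w(\Psi^*H^*F\eta_i^{z,w})=M_\Psi^*y$. The corresponding term of $Q(H)-Q(H\Psi)$ is therefore $\langle Dy,y\rangle_w$, where $D=I-M_\Psi M_\Psi^*$ satisfies $0\le D\le I$.

For a constant vector $\xi\in\C^k$ we have $M_\Psi^*\xi=\Psi(w)^*\xi$. Applying \eqref{eq:cauchy} to $h=H(I-\Psi\Psi(w)^*)\xi$ gives
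\[
 \langle D\xi,y\rangle_w=\langle h,F\eta_i^{z,w}\rangle_w=(E_{z,w}\xi)_i,
\]
where
\[
 E_{z,w}:=H(z)\bigl(I-\Psi(z)\Psi(w)^*\bigr)-\bigl(I-F(z)F(w)^*\bigr)H(a).
\]
By the Cauchy--Schwarz inequality, $|(E_{z,w}\xi)_i|^2\le|\xi|^2\langle Dy,y\rangle_w$. So the $i$-th row of $E_{z,w}$ has squared length at most $\langle Dy,y\rangle_w$. Summing, we obtain
\begin{equation}\label{eq:E}
 \sum_{z\in Z}\bigl(\|E_{z,a}\|_2^2+\|E_{z,z}\|_2^2\bigr)\le Q(H)-Q(H\Psi).
\end{equation}

Write $X=H(a)$, $R_z=F(z)F(z)^*$ and $R'_z=\Psi(z)\Psi(z)^*$. Then $E_{z,a}=H(z)-X$, and so
\begin{equation}\label{eq:intertwine}
 R_zX-XR_z'=E_{z,z}-E_{z,a}(I-R_z').
\end{equation}
Put $W=(XX^*)^{1/2}$. We use a form of the Araki--Yamagami inequality \cite{AY}:
\begin{equation}\label{eq:AY}
 \|[R_z,W]\|_2^2\le2\|R_zX-XR_z'\|_2^2 .
\end{equation}
To check it, let $\widetilde X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ and $\widetilde R=R_z\oplus R_z'$. Computing in an eigenbasis of $\widetilde X$, and using $\bigl||\lambda|-|\mu|\bigr|\le|\lambda-\mu|$, gives $\|[\widetilde R,|\widetilde X|]\|_2\le\|[\widetilde R,\widetilde X]\|_2$. This contains \eqref{eq:AY}.

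The matrix $W$ has rank at most $k$, so $(\tr W)^2\le k\|W\|_2^2$. As $\|W\|_2=\|X\|_2$, this gives $\|W^\circ\|_2^2\ge(1-k/n)\|X\|_2^2$. Using \eqref{eq:G}, \eqref{eq:AY}, \eqref{eq:intertwine} and \eqref{eq:E} in turn, we find
\[
 \gamma\Bigl(1-\frac kn\Bigr)\|X\|_2^2\le2\sum_{z\in Z}\|R_zX-XR_z'\|_2^2\le4\bigl(Q(H)-Q(H\Psi)\bigr).
\]
This is \eqref{eq:key}.

Now define $Q'(H):=Q(H)-\varepsilon\|H(a)\|_2^2$. Since $H\Psi$ vanishes at $a$, inequality \eqref{eq:key} says that
\begin{equation}\label{eq:contr}
 Q'(H\Psi)\le Q'(H).
\end{equation}
Taking $\Psi=0$ shows that $Q'\ge0$ on $A^n$. Taking $\Psi$ to be a scalar function times $I$ shows that multiplication by any $u\in A$ is bounded for $Q'$. Thus $\pi(u)h=uh$ defines a bounded unital homomorphism on the inner product space $A^n/\{Q'=0\}$.

This space is finite-dimensional. Indeed, let $h\in I_{\Delta'}^n$ and $\eta\in\cM_w$. By Lemma~\ref{lem:poles}, $h\eta$ belongs to $(\cH^2)^n$ and vanishes on $Z\cup\{a\}$. Hence $\langle h\eta,F\eta_i^{z,w}\rangle_w=0$ by \eqref{eq:cauchy}. As $\eta$ is arbitrary, $\Pi_w(h^*F\eta_i^{z,w})=0$, and so $Q'(h)=0$. This gives both the dimension bound and $\pi(I_{\Delta'})=0$.

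The operator $\pi_k(\Psi^{\mathsf T})$ sends the columns of $H$ to those of $H\Psi$, and transposition is isometric on $M_k(A)$. By \eqref{eq:contr}, $\pi_k$ is therefore contractive on functions vanishing at $a$. To remove this restriction, consider for a strict contraction $L\in M_k$ the M\"obius map
\begin{equation}\label{eq:mobius}
 \theta_L(\Psi):=(I-LL^*)^{-1/2}(\Psi-L)(I-L^*\Psi)^{-1}(I-L^*L)^{1/2}.
\end{equation}
It preserves the open unit ball of the $k\times k$ matrices over any unital operator algebra, has inverse $\theta_{-L}$, and commutes with $\pi_k$. If $\|\Psi\|<1$ and $L=\Psi(a)$, then $\theta_L(\Psi)$ vanishes at $a$. Hence $\pi_k(\Psi)=\theta_{-L}\bigl(\pi_k(\theta_L(\Psi))\bigr)$ is a contraction, and $\pi$ is $k$-contractive.

Finally, put $\Theta=\sum\|\eta_i^{z,w}\|_w^2$, so that $\Theta\le n\kappa^{-2}\sum c_{z,w}^2$. Both $\eta_i^{z,w}$ and $F\eta_i^{z,w}$ lie in $\cM_w^n$, and $F$ is unitary on $\Gamma$. Hence $Q(I)=Q(F)=\Theta$, and
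\[
 Q'(I)=\Theta-\varepsilon n,\qquad Q'(F)=\Theta .
\]
In particular $\Theta\ge\varepsilon n>0$. Since $\pi_n(F^{\mathsf T})$ sends the columns of $I$ to those of $F$, we have $\Theta\le\|\pi\|_n^2(\Theta-\varepsilon n)$. Therefore
\[
 \|\pi\|_n^2\ge1+\frac{\varepsilon n}{\Theta}\ge1+\frac{\kappa^2\gamma\,(1-k/n)}{4\sum c_{z,w}^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Part I}

We prove the lower bound. Let $Z=\{z_1,z_2\}$ be the points chosen in Proposition~\ref{prop:inner}. They differ from $a$, because $\psi(z_l)\neq0$ by their choice. Let $2\kappa$ be the least of the constants $\kappa_w$ of Lemma~\ref{lem:rigid} for $w\in Z\cup\{a\}$. By \eqref{eq:close} we can fix $t\le t_0$ so that $\sup_Y\|F_{n,t}-\psi I\|\le\kappa$ for every $n$. For $F=F_{n,t}$ and $h\in(\cH^2_a)^n$ we then have
\[
 \|\Pi_w(F^*h)\|_w\ge\|\Pi_w(\bar\psi h)\|_w-\kappa\|h\|_w\ge\kappa\|h\|_w .
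\]
Thus \eqref{eq:R} holds, and \eqref{eq:G} holds with $\gamma=\gamma_1t^2$. Neither constant depends on $n$. Proposition~\ref{prop:rep} gives the lower bound for finite $n$, with $c=(1+c_0\kappa^2\gamma)^{1/2}-1$, and also the last assertion of the theorem. Letting $n\to\infty$ gives $C_{k,\infty}(A)\ge1+c$.

\subsection{Proof of Theorem~\ref{thm:main}: Part II}

For the upper bound, let $\pi$ be $k$-contractive. Suppose first that $k\ge n/2$. Choose $k$ rows and $k$ columns independently and uniformly at random. Every $H\in M_n(A)$ is $(n/k)^2$ times the expectation of the resulting submatrix, padded with zeros. Hence
\[
 \|\pi\|_n\le(n/k)^2\le1+6(1-k/n).
\]

For $k<n/2$ it is enough to bound $\|\pi\|_\infty$ by a constant, and we follow \cite{DP}. The unital contraction $\pi$ extends to a positive map $\tilde\pi$ on the closure $\mathcal S$ of $A+\bar A$ in $C(\Gamma)$ \cite[Ch.~2]{Paulsen}. The coordinates $v_j$ of $v$ are linearly independent, so there are smooth real functions $e_i$ with $\int e_iv_j\,dm=\delta_{ij}$. For $u\in C(\Gamma)$ put
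\[
 \Lambda u:=u-\sum_je_j\int uv_j\,dm,\qquad
 \nu(u):=\sum_j\Bigl(\sup_\Gamma|e_j|\Bigr)\int u\,|v_j|\,dm .
\]
By \eqref{eq:V}, $\Lambda$ fixes $A$ and maps smooth functions into $A+\bar A$. It therefore maps $C(\Gamma)$ into $\mathcal S$. Moreover $\Lambda u+\nu(u)\ge0$ when $u\ge0$. So $u\mapsto\tilde\pi(\Lambda u)+\nu(u)I$ is a positive map on $C(\Gamma)$. It is then completely positive, with completely bounded norm $1+\nu(1)$ \cite[Ch.~3]{Paulsen}. Subtracting $\nu(\cdot)I$ gives $\|\pi\|_\infty\le1+2\nu(1)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proofs of Corollaries~\ref{cor:plane} and~\ref{cor:variety}}\label{ss:cor}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
A conformal map of the interior of $K$ onto a domain with analytic boundary extends to a homeomorphism of the closures. By Mergelyan's theorem, the closure of the rational functions on $K$ is therefore an algebra $A=A(Y)$ of defect $p-1\ge2$. Apply Theorem~\ref{thm:main} with $n=2k$, and let $T_k$ be the image of the coordinate function. Let $b$ be the monic polynomial with zero divisor $\Delta'$. Then $b(T_k)=0$, assertion (i) holds, and there is $H_k\in M_{2k}(A)$ with
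\[
 \|H_k\|\le1,\qquad\|H_k(T_k)\|\ge1+c/3 .
\]
Hermite interpolation on $\Delta'$ gives $H_k=\sum_{j<\deg b}L_{k,j}z^j+\widetilde H_kb$, with constant matrices $L_{k,j}$ and $\widetilde H_k\in M_{2k}(A)$. The $L_{k,j}$ are bounded uniformly in $k$, by Cauchy's estimates. So are the $\widetilde H_k$, since $b$ has no zeros on $\partial K$.

Let $T$ be either $T_k$ or the full direct sum, and let $E_k$ be the projection onto the space of $T_k$. Suppose that $K$ is a complete spectral set for an operator $S$ on the space of $T$. The decomposition of $H_k$ and the identity $b(S)=b(S)-b(T)$ give
\[
 \frac c3\le\bigl\|\bigl(H_k(S)-H_k(T)\bigr)(I\otimes E_k)\bigr\|
 \le C'\max_{j\le\deg b}\|(S^j-T^j)E_k\|,
\]
with $C'$ independent of $k$ and $S$. The norms of $S$ and $T$ are at most $\max_K|z|$, so the right side is $O(\|S-T\|)$. This proves (ii). If $T$ is the direct sum and $S-T$ is compact, the right side tends to $0$ as $k\to\infty$, which is a contradiction. On the other hand, for each rational matrix function $H$ with poles off $K$, the essential norm of $H(T)$ is $\limsup_k\|H(T_k)\|$. By (i) this is at most $\sup_K\|H\|$, which proves (iii).
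\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variety}]
The normalisation of $\mathcal V$ is the interior of a compact connected bordered surface $Y$. The normalising map extends to a continuous map $Y\to\overline{\mathcal V}$ which is injective off a finite set; see \cite{AM}. A function vanishing to sufficiently high order above the singular points descends holomorphically to $\mathcal V$. So the elements of $A(Y)$ which descend to $\mathcal V$ form a constrained algebra $A$, with $q\ge1$ if $\mathcal V$ is singular. By hypothesis $d\ge2$.

Restrict the representations $\pi$ of Theorem~\ref{thm:main} to $A(\mathcal V)\subset A$. They remain $k$-contractive. Let $\Sigma$ be the finite set of points of $\Gamma$ where the normalising map is not injective, and let $z$ be the first coordinate. Put
\[
 u_l:=\prod_{x\in\Sigma}\Bigl(\frac{1-\overline{z(x)}\,z}{2}\Bigr)^{1/l}.
\]
Then $\|u_l\|\le1$ and $u_lA\subset A(\mathcal V)$, and $u_l\to1$ locally uniformly in $Y^\circ$. Since $\pi$ vanishes on $I_{\Delta'}$, we have $\pi(u_l)\to I$. Restriction therefore does not decrease $\|\pi\|_n$.
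\end{proof}

\section{Worked examples}

\subsection{Example 1: the Neil parabola}

Let $A=\C+z^2A(\D)$ and $a=0$. The only constraint is $u'(0)=0$, so $v(x)=2\bar x\in\C\simeq\R^2$. In Lemma~\ref{lem:simplex} we can take the cube roots of unity with equal weights. Then
\[
 f=\frac{1+z^3}{1-z^3},\qquad\psi=z^3 .
\]
Identity \eqref{eq:pencil} can be seen directly. If $h$ and $z^3\bar h$ are both analytic and have no linear term, then $h$ is a combination of $1$ and $z^3$.

Here there is a matrix inner function in closed form. Let $N=S_1+iS_2$ be the nilpotent Jordan block of size $n$, with $S_1,S_2$ Hermitian. Using \eqref{eq:mobius}, put
\[
 F(z):=z^2\theta_{tN}(zI)=z^3I+tz^2(z^2N^*-N)+O(t^2).
\]
This is an inner function in $M_n(A)$ with $F(0)=0$, and
\[
 F(z)F(z)^*=|z|^6I-t|z|^4(1-|z|^2)(\bar zN+zN^*)+O(t^2).
\]
At $z_1=1/2$ and $z_2=i/2$ this becomes
\[
 F(z_l)F(z_l)^*=\tfrac1{64}(I-3tS_l)+O(t^2).
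\]
Only scalar matrices commute with both $N$ and $N^*$. So \eqref{eq:G} holds when $t$ is small in terms of $n$, and \eqref{eq:R} holds as in Part~I. The Green function of the disc has no critical points, and \eqref{eq:Delta} gives
\[
 \Delta'=5[0]+[1/2]+[i/2],\qquad\dim(A/I_{\Delta'})=6 .
\]
Proposition~\ref{prop:rep} yields a representation of dimension at most $6n$ which is $(n-1)$-contractive and not $n$-contractive. The first case of the question in \cite{DU} thus has an example of dimension at most $18$. Expanders are needed only to make the gap uniform in $n$.

\subsection{Example 2: the annulus}

For an annulus $d=1$, and the function \eqref{eq:f} has just two poles, one on each boundary circle. Both can be moved, but there is no third pole $x_0$, which the independence argument in Proposition~\ref{prop:inner} requires. Indeed, moving the two poles together through the fibres of $\psi$ only multiplies $\psi$ by a unimodular constant. Hence only one linear combination of $S_1$ and $S_2$ survives in \eqref{eq:FF}, and a single Hermitian matrix of size $n\ge2$ always commutes with a nonscalar matrix. The construction breaks down at this step, as Agler's theorem requires.

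\end{document}
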